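\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{The Exact Throughput of Gaussian Random Access\\ at High SNR or High Load}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the symmetric Gaussian random access channel: each of $m$ senders has power $P$ and is active with probability $p$, only the receiver knows who is active, and data may be split into arbitrary layers. Minero, Franceschetti and Tse determined the maximum expected sum-rate, or throughput, to within one bit.

We determine it exactly whenever $P\log(2+mp)$ exceeds an absolute constant. This covers all $m$ and $p$ above a fixed signal-to-noise ratio, and all sufficiently large loads $mp$ at any given signal-to-noise ratio. The throughput is the concave envelope, as a function of $P$, of the best single-layer sum-rate. Thus time sharing with power control is needed, and superposition coding is not. A second theorem gives the exact throughput under fully explicit conditions. Both converses rest on a Fisher information inequality for sums that share their Gaussian noise. We leave the remaining parameters open.
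\end{abstract}

\section{Introduction}

A sender in a random access system must choose its rate without knowing how many others will transmit. The collision model of ALOHA~\cite{Abramson} fixes the rate, while the classical multiple access channel fixes the set of senders; Gallager~\cite{Gallager} discusses the distance between the two. Minero, Franceschetti and Tse~\cite{MFT} proposed a model with both features. Each sender encodes several independent messages, and the receiver decodes a subset that depends on who is active.

For the symmetric additive white Gaussian noise random access channel (AWGN-RAC), they analyzed a single-layer scheme. Each sender chooses an integer $j$ and transmits at the equal-rate point of the $j$-user Gaussian multiple access channel. They proved that the best $j$ comes within one bit of the throughput, and that their bounds meet when $p$ is close enough to one. We know of no later work that narrows this gap.

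In this paper we close the gap in a range that is uniform in $m$ and $p$. The single-layer sum-rate is not concave in the power, so it can be improved by using different values of $j$, at different powers, in two parts of the block. We prove that nothing further can be gained when $P\log(2+mp)$ is large. The converse holds for all codes, including lattice codes and codes that treat the users differently, and for all message structures allowed in~\cite{MFT}.

The difficulty is interference alignment. The outer bound of~\cite{MFT} allows the undecoded parts of $j+1$ signals to occupy no more room at the receiver than those of $j$ signals. An exact converse must show how much more room they need, given their power. We do so by comparing the estimation errors of the two sums at different noise levels.

We close with related work and the sources of our tools. Layered coding for slotted random access was studied by M\'edard \emph{et al.}~\cite{Medard}. For the broadcast approach to multiple access, see~\cite{Kazemi} and the survey~\cite{Tajer}. Time sharing with power control is a familiar device for the Gaussian interference channel~\cite{Sason,Costa}. Our Fisher information inequality refines the variance drop argument of Artstein, Ball, Barthe and Naor~\cite{ABBN} and of Madiman and Barron~\cite{MB}, which uses the Hoeffding decomposition~\cite{ES}. Johnson~\cite{Johnson} also improves Fisher information bounds by looking past the linear eigenfunctions of a conditional expectation. We pass from estimation to information through the I-MMSE formula~\cite{GSV}, as Tulino and Verd\'u~\cite{TV} did for the monotonicity of entropy.

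Section~\ref{sec:main} defines the problem and states the results. Section~\ref{sec:outer} develops the outer bound. Section~\ref{sec:disc} discusses what remains open, and the appendices contain the proofs.

\section{The $m$-user symmetric AWGN-RAC}\label{sec:main}

\subsection{Problem formulation}

The model is that of~\cite{MFT}. User $i\in[m]=\{1,\dots,m\}$ maps finitely many independent uniform messages to a codeword $X_i\in\mathbb R^n$ with $\|X_i\|^2\le nP$. For each nonempty $A\subseteq[m]$, receiver $A$ observes $\sum_{i\in A}X_i+Z$, where $Z$ is standard Gaussian. It must decode a prescribed set $\W_i(A)$ of the messages of each $i\in A$, with error probability tending to zero as $n\to\infty$. These sets are arbitrary, except that $\W_i(A)\subseteq\W_i(B)$ for $i\in B\subseteq A$. Let $r_i(A)$ be the total rate of $\W_i(A)$. The \emph{throughput} is
\[
T(p,m,P)=\sup\sum_{A}p^{|A|}(1-p)^{m-|A|}\sum_{i\in A}r_i(A),
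\]
where the supremum is over all message structures and achievable rates. Logarithms are natural and $\C(x)=\frac12\log(1+x)$. Since $T(1,m,P)=\C(mP)$, we assume $0<p<1$.

Let $F_{m-1,j}(p)$ be the probability of at most $j$ successes in $m-1$ trials with success probability $p$, and put
\[
a_j=\frac{mp}{j}F_{m-1,j-1}(p),\qquad j\ge1.
\]
Sending one message at rate $\C(jP)/j$ gives expected sum-rate $a_j\C(jP)$. The lower bound of~\cite{MFT} is therefore $\underline T(p,m,P)=\max_{j\le m}a_j\C(jP)$.

\subsection{The throughput}

Let $T^*$ be the least concave majorant of $\underline T$ as a function of $P\ge0$. That is,
\[
T^*(p,m,P)=\max\bigl\{xa_j\C(jP')+(1-x)a_{j'}\C(j'P'')\bigr\},
\]
where the maximum is over $j,j'\in[m]$, $x\in[0,1]$ and $P',P''\ge0$ with $xP'+(1-x)P''=P$. Using two single-layer codes in two parts of the block shows that $T\ge T^*$. Our main result is the converse.

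\begin{thm}\label{thm:main}
There is an absolute constant $C_0$ such that, for all $m\ge2$, $p\in(0,1)$ and $P$ with $P\log(2+mp)\ge C_0$,
\[
T(p,m,P)=T^*(p,m,P).
\]
\end{thm}
\begin{IEEEproof}See Appendix V.\end{IEEEproof}

\emph{Remark 1:} Wherever two values of $j$ attain $\underline T$, the corresponding curves have different slopes in $P$, because $x\C'(x)/\C(x)$ is strictly decreasing. Hence $T^*>\underline T$ there. The single-layer scheme is thus strictly suboptimal around each point at which it changes rate.

We have not computed $C_0$. The next theorem has no unspecified constant. Let
\[
g(x)=\log(1+x)-\frac{x}{1+x}.
\]

\begin{thm}\label{thm:expl}
Let $1\le k<m$. Suppose that $k=1$ or $a_{k-1}\le a_k$, and that $a_kg(kP)\ge a_{k+1}g((k+1)P)$. Then $T(p,m,P)=a_k\C(kP)$.
\end{thm}
\begin{IEEEproof}See Appendix III.\end{IEEEproof}

\emph{Remark 2:} For two users, the ALOHA sum-rate $2p(1-p)\C(P)$ is the exact throughput whenever $2(1-p)\ge g(2P)/g(P)$. At $20$ dB this covers $p\le0.405$.

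\section{An outer bound through estimation}\label{sec:outer}

\subsection{Reduction to layers}

Fix a code. For $B\subseteq A$, the \emph{configuration} $(B|A)$ consists of the signals $X_i$, $i\in B$, with side information $U_i=\W_i(A)$. We write $(B|*)$ when there is no side information. The pairs $(X_i,U_i)$ are independent, and $|B|$ is called the \emph{level}. With $S=\sum_{i\in B}X_i$ and $U=(U_i)_{i\in B}$, put $f(B|A)=2I(S;S+Z|U)$. Given weights $b_j\ge a_j$, define $V(\emptyset|A)=0$ and
\begin{equation}\label{eq:V}
V(B|A)=b_{|B|}\bigl[f(B|A)-f(B|B)\bigr]+\avg_{i\in B}V(B\setminus i\,|B).
\end{equation}

\begin{prop}\label{prop:fano}
The expected sum-rate of a reliable sequence of codes is at most $V([m]|*)/(2n)+o(1)$.
\end{prop}
\begin{IEEEproof}
Let $r_j$ be the average of $r_i(A)$ over $i\in A$ and $|A|=j$, and let $r_{m+1}=0$. Summation by parts shows that the expected sum-rate equals $\sum_ja_j\,j(r_j-r_{j+1})$. By Fano's inequality,
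\[
2n\sum_{i\in B}\bigl(r_i(B)-r_i(A)\bigr)\le f(B|A)-f(B|B)+o(n).
\]
Average over $B\subset A$ with $|B|=j$ and $|A|=j+1$, taking $A=*$ and $r_i(*)=0$ when $j=m$. Then multiply by $b_j$ and sum over $j$.
\end{IEEEproof}

To keep matrices invertible, we add to each $X_i$ an independent Gaussian vector of small variance that is not part of any side information. At fixed $n$, each $f$ is continuous as this variance tends to zero, so it suffices to bound $V$ for the perturbed signals.

\subsection{The effective variance}

Consider a configuration at level $j$. For $t\ge0$ let $W$ be independent Gaussian noise of covariance $e^tI$, and define
\[
K=\tfrac1j\E\Cov(S|U),\qquad M(t)=\E\Cov(S|S+W,U),\qquad
\beta(t)=\tfrac1j\bigl(M(t)^{-1}-e^{-t}I\bigr)^{-1}.
\]
We call $\beta(t)$ the \emph{effective variance} per user. It equals $K$ for Gaussian signals. Put $z=z_j(t)=e^t/j$ and $\phi(y)=y/(y+z)$. The I-MMSE formula~\cite{GSV} states that $f=\int_0^\infty e^{-t}\tr M(t)\,dt$, that is,
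\begin{equation}\label{eq:immse}
f=\int_0^\infty\tr\phi(\beta(t))\,dt.
\end{equation}

\begin{lem}\label{lem:key}
(i) We have $0\prec\beta(t)\preceq K$, and $\beta$ is nondecreasing in $t$. Neither $\beta$ nor $K$ increases when side information is added.

(ii) Consider a configuration at level $j+1$. Let $\beta_B$ be the effective variances of the $j+1$ configurations obtained by deleting one user. Let $q=j/(j+1)$, $\tau\ge0$ and $\lambda=\min\{1,qe^{2\tau}\}$. Then
\begin{equation}\label{eq:key}
\avg_B\beta_B(t)\preceq\bigl(\lambda\beta(t+\tau)^{-1}+(1-\lambda)K^{-1}\bigr)^{-1}.
\end{equation}
\end{lem}
\begin{IEEEproof}See Appendix I.\end{IEEEproof}

Part (i) is a matrix form of the single-crossing property~\cite{GWSV}. In part (ii), the factor $2$ in $e^{2\tau}$ is the essential point.

Let $K_i$ and $\beta_i(t)$ be the $i$th largest eigenvalues. By Weyl's monotonicity theorem, each pair $(K_i,\beta_i)$ is a \emph{profile}: a number, and a positive nondecreasing function bounded by it. A functional of profiles is evaluated on a configuration by summing over $i$. This agrees with~\eqref{eq:immse}.

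Let $\psi$ be convex and nonincreasing, and suppose that either $\lambda=1$ or $x\mapsto\psi(1/x)$ is concave. Then
\begin{equation}\label{eq:eig}
\avg_B\tr\psi(\beta_B(t))\ge\sum_i\psi\Bigl(\bigl(\lambda/\beta_i(t+\tau)+(1-\lambda)/K_i\bigr)^{-1}\Bigr).
\end{equation}
This follows from~\eqref{eq:key} and three standard facts~\cite{Bhatia}: the convexity of $\tr\psi$, Weyl's theorem, and Ky Fan's theorem. The last says that the spectrum of a sum of symmetric matrices is majorized by the sum of their equally ordered spectra.

\subsection{Tangent lines}

For a weight $a$ and a \emph{threshold} $R>0$, expansion about $y=R$ gives
\begin{equation}\label{eq:tan}
a\phi(y)=\alpha+\ell y-\ell\frac{(R-y)^2}{y+z},\qquad
\alpha=\frac{aR^2}{(R+z)^2},\qquad \ell=\frac{az}{(R+z)^2}=\frac{\alpha z}{R^2}.
\end{equation}
We have $\int\alpha\,dt=ag(jR)$ and $\int\ell\,dt=a/(R+1/j)$. These are the intercept and the slope of the tangent to $a\log(1+jy)$ at $y=R$. Here and below, integrals without limits are over $[0,\infty)$.

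If $\bar y=(\lambda/y+(1-\lambda)/K)^{-1}$ and $x=y/(y+\lambda z)$, direct computation gives
\begin{equation}\label{eq:id}
K-\bar y+\frac{(R-\bar y)^2}{\bar y+z}
=\lambda\Bigl[K-y+\frac{(R-y)^2}{y+\lambda z}\Bigr]
+(1-\lambda)\frac{(K-(R+\lambda z)x)^2}{K+(1-\lambda)zx}.
\end{equation}
Thus the deficit below a tangent line keeps its form when we pass from level $j$ to level $j+1$. Theorem~\ref{thm:expl} follows by applying this to each layer separately. For Theorem~\ref{thm:main}, we carry a concave bound on $V$ through all the levels. Concavity is what controls codes whose users have different covariances.

\section{Discussion}\label{sec:disc}

In the range of Theorem~\ref{thm:main}, an optimal sender uses at most two single-layer codes, at different times. The scheme relies on block synchronization and on the power constraint being an average over the block. Both are assumptions of the model of~\cite{MFT}.

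We conjecture that $T=T^*$ for all parameters, but we have not proved this. Our argument makes errors of relative order $(kP)^{-1/2}$, where $k$ is the optimal level. It absorbs them in the difference between consecutive ratios $a_j/a_{j+1}$, and this fails when $P\log(2+mp)$ is small. Even for two users at low power, we do not know the throughput for all $p$. Unequal received powers are also not treated here.

\section*{Appendix I: Proof of Lemma \ref{lem:key}}

Fix a configuration at level $j$, and put $s=e^{-t}$, $\hat W=\E[W|S+W,U]$ and $\tilde S=S-\E[S|U]$. Then $\E\hat W\hat W^{\mathsf T}=I/s-M$ and $\E\hat W\tilde S^{\mathsf T}=M$. The first matrix is positive definite, by comparison with the best linear estimator. Also $M\succ0$, because of the Gaussian perturbation.

Call a square-integrable vector $\chi$ \emph{admissible} if $W+\chi$ is a function of $(S+W,U)$ and $\E\chi W^{\mathsf T}=0$. For such $\chi$ we have $\E(W+\chi)\hat W^{\mathsf T}=I/s$. The matrix Cauchy--Schwarz inequality gives
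\[
\E\chi\chi^{\mathsf T}\succeq s^{-2}(I/s-M)^{-1}-I/s=j\beta(t),
\]
with equality for $W+\chi=(I-sM)^{-1}\hat W$. This minimizer has mean zero and satisfies $\E\chi\tilde S^{\mathsf T}=j\beta(t)$.

The vector $\tilde S$ is admissible, and adding side information enlarges the admissible class. If $W=W_0+W'$ with independent Gaussian terms, then $\E[\chi|S,U,W_0]$ is admissible for the smaller noise $W_0$. These three observations prove (i).

For (ii), let $\chi$ be the minimizer at level $j+1$ and time $t+\tau$, and write $\beta=\beta(t+\tau)$. Then $\chi=\beta K^{-1}\tilde S+\chi'$. Here $\chi'$ has mean zero, is uncorrelated with $W$ and $\tilde S$, and has covariance $(j+1)(\beta-\beta K^{-1}\beta)$. For any matrix $\Gamma$, the vector
\[
\zeta=\Gamma\chi+(I-\Gamma)\tilde S=H\tilde S+\Gamma\chi',\qquad H=I-\Gamma+\Gamma\beta K^{-1},
\]
is admissible. Split $W=W_0+W'$ with $\Cov W_0=e^tI$. Let $\E_B$ denote conditional expectation given $W_0$ and $(X_i,U_i)_{i\in B}$. Then $\E_B\zeta$ is admissible for the users in $B$ at time $t$.

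Expand each function into orthogonal components, indexed by a set $J$ of users (Hoeffding decomposition) and by the Hermite degree $d$ in $W$. The bilinear form $\avg_B\E[(\E_B\,\cdot)(\E_B\,\cdot)]$ is diagonal in this expansion, with multipliers
\[
\Bigl(1-\frac{|J|}{j+1}\Bigr)e^{-d\tau}.
\]
The vector $\tilde S$ has multiplier $q$. The vector $\chi'$ has no component with $J=\emptyset$ and $d\le1$, so its multipliers are at most $\max\{q,e^{-2\tau}\}=q/\lambda$. The cross term is $q\,\E\tilde S\chi'^{\mathsf T}=0$. Dividing by $j=q(j+1)$, we obtain
\[
\avg_B\beta_B(t)\preceq HKH^{\mathsf T}+\lambda^{-1}\Gamma(\beta-\beta K^{-1}\beta)\Gamma^{\mathsf T}.
\]
To choose $\Gamma$, apply a congruence that makes $K=I$ and $\beta=\operatorname{diag}(y_i)$. For $\Gamma=\operatorname{diag}(\lambda/(\lambda+(1-\lambda)y_i))$, the right side is $\operatorname{diag}(y_i/(\lambda+(1-\lambda)y_i))$. This is~\eqref{eq:key}.

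\section*{Appendix II: Properties of the weights}

From now on, $c$ and $C$ denote positive absolute constants that may change from line to line. Define $\delta_j$ and $\theta_j$ by
\[
\delta_j=\log(1+1/j),\qquad a_j/a_{j+1}=e^{\theta_j\delta_j}.
\]

\begin{lem}\label{lem:bin}
There is an absolute $c_0>0$ such that $\gamma_j=c_0\sqrt{\log(2j)/j}\le\frac12$ has the following property. If $\theta_j\ge0$, then $j\ge mp$ and $0\le1-\theta_{j+1}\le(1-\gamma_j)(1-\theta_j)$.
\end{lem}
\begin{IEEEproof}
For $j\ge m$ we have $\theta_j=1$, so let $j<m$. Let $f_i$ be the binomial$(m-1,p)$ probabilities, $\rho_i=f_i/f_{i-1}$, and $x_j=f_j/F_{m-1,j-1}(p)$. Then $1-\theta_j=\log(1+x_j)/\delta_j$, and $i\rho_i=(m-i)p/(1-p)$ is decreasing in $i$. If $\theta_j\ge0$, then
\[
j\le\frac1{x_j}=\sum_{i=1}^j\prod_{l=0}^{i-1}\frac1{\rho_{j-l}}\le\sum_{i=1}^j\rho_j^{-i}e^{-i(i-1)/(2j)}.
\]
Hence $\rho_j\le1$, which means $j\ge mp$. The last sum is at most $C\sqrt j\exp(j\log^2\rho_j/2)$, so $1-\rho_j\ge c\sqrt{(\log j)/j}$ for large $j$. Next,
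\[
x_{j+1}=\rho_{j+1}\frac{x_j}{1+x_j}\le\frac{j\rho_j}{j+1}\log(1+x_j),
\qquad\text{so}\qquad
1-\theta_{j+1}\le\rho_j\frac{j\delta_j}{(j+1)\delta_{j+1}}(1-\theta_j).
\]
The last fraction is less than one for every $j$, which handles the finitely many small $j$.
\end{IEEEproof}

In particular, $\theta_j$ is nondecreasing from its first nonnegative term on. If $0\le\theta_j\le\frac12$, then
\begin{equation}\label{eq:gap}
\theta_{j+1}-\theta_j\ge\gamma_j/2\ge c\delta_j.
\end{equation}

We also use the following facts about $g$:
\begin{equation}\label{eq:g}
\frac{xg'(x)}{g(x)}\text{ is decreasing},\qquad \frac1{1+\log(1+x)}\le\frac{xg'(x)}{g(x)}\le2.
\end{equation}
Since $xg'(x)=x^2/(1+x)^2$, the monotonicity is equivalent to $\log(1+x)\le x(2+x)/(2+2x)$. The upper bound is the limit at $x=0$, and the lower bound follows from $\log(1+x)\le x$.

\section*{Appendix III: Proof of Theorem \ref{thm:expl}}

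Take $b_j=a_j$ and regroup~\eqref{eq:V}:
\[
V([m]|*)\le a_mf([m]|*)+\sum_{j<m}\avg_{|A|=j+1}\Bigl[a_j\avg_{i\in A}f(A\setminus i\,|A)-a_{j+1}f(A|A)\Bigr].
\]
The first term is at most $2na_m\C(mP)$. For $j<k$, Lemma~\ref{lem:bin} gives $a_j\le a_{j+1}$, so the bracket is nonpositive by data processing. It remains to bound the bracket by $2n[a_j\C(jP)-a_{j+1}\C((j+1)P)]$ for $j\ge k$, since the sum then telescopes.

By Lemma~\ref{lem:bin} and~\eqref{eq:g}, the hypothesis extends to $a_jg(jP)\ge a_{j+1}g((j+1)P)$ for all $j\ge k$. Choose $\kappa\le1$, and then $\tau=\tau(t)$, so that
\[
\kappa a_jg(jPe^{-t})=a_{j+1}g((j+1)Pe^{-t-\tau}),\qquad\tau(0)=0.
\]
By~\eqref{eq:g}, $0\le\tau\le\delta_j$. Use~\eqref{eq:tan} with $R=P$ at both levels. The map $t\mapsto t+\tau$ carries the measure $\kappa\alpha_j\,dt$ to $\alpha_{j+1}\,dt$, and $a_j\phi(y)=\alpha_j+\ell_jK-\alpha_jE(y,z_j)$, where
\[
E(y,z)=\frac z{P^2}\Bigl[K-y+\frac{(P-y)^2}{y+z}\Bigr].
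\]
For $y\le K$, this function is nonnegative and nondecreasing in $z$. Apply~\eqref{eq:eig} with $\psi=-\phi$. By~\eqref{eq:id}, $E(\bar y,z)\ge E(y,\lambda z)$, and $\lambda z_j(t)\ge qe^\tau z_j(t)=z_{j+1}(t+\tau)$. Hence the integrated deficit at level $j$ is at least that at level $j+1$, and the bracket is at most
\[
n\int(\alpha_j-\alpha_{j+1})\,dt+\tr K\int(\ell_j-\ell_{j+1})\,dt.
\]
The last integral is nonnegative, because $\ell=\alpha z/P^2$ and $z_j(t)\ge z_{j+1}(t+\tau)$. Substituting $\tr K\le nP$ gives the required bound.

\section*{Appendix IV: Comparison of consecutive levels}

We now allow the threshold to depend on $t$, and split the last term of~\eqref{eq:tan} into
\[
N(y)=\ell\frac{(R-y)_+^2}{y+z}=\alpha\Bigl(1-\frac yR\Bigr)_+^2\frac z{y+z},\qquad
N^+(y)=\ell\frac{(y-R)_+^2}{y+z}.
\]
Both functions are convex; $N$ is nonincreasing and $N^+$ is nondecreasing. Given a \emph{mass density} $\omega(t)\ge0$, the \emph{deficit} of a profile is
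\[
D(K,\beta)=\int\bigl[N(\beta)+\omega(K-\beta)\bigr]dt\ge0.
\]
Write $\omega'\preceq\omega$ if $\int_0^t\omega'\le\int_0^t\omega$ for all $t$. Since $K-\beta$ is nonnegative and nonincreasing, replacing $\omega$ by $\omega'$ does not increase $D$.

Fix a level $j$ and a reference power $\pi$. Put
\begin{gather*}
\delta=\delta_j,\quad h=\delta/2,\quad q=e^{-\delta},\quad\Lambda=\log(j\pi),\quad\eps=e^{-\Lambda/2},\\
t_0=\Lambda/2+C_1,\qquad t_1=\log((j+1)\pi).
\end{gather*}
We fix the absolute constant $C_1$ first and then take $\Lambda$ large. All estimates are uniform in $j$. The constants in $O(\eps)$ may depend on $C_1$, but such terms are $o(\Lambda^{-2})$.

We compare a \emph{source} at level $j$, with subscript $1$, and a \emph{target} at level $j+1$, with subscript $2$. Thus $z_2=qz_1$. The source has weight $a$, mass density $\omega_1$, and threshold $R_1$ on $[0,t_0]$ and $Q_1$ afterwards. The target has weight $a'$, and threshold $R_2$ on $[0,t_0+h]$ and $Q_2$ afterwards. We assume
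\begin{equation}\label{eq:A}
\pi/2\le Q_i\le R_i\le2\pi,\qquad R_2/R_1,\ Q_2/Q_1\in[e^{-3\delta/\Lambda},1].
\end{equation}
On $[0,t_0+1]$ we have $z_i=O(\eps\pi)$. Therefore $\alpha_2=a'(1+O(\eps))$ there, and
\begin{equation}\label{eq:ratio}
\alpha_2/\alpha_1=(a'/a)(1+O(\delta\eps))\quad\text{on }[0,t_0].
\end{equation}
Write $\int\alpha_1=aI_1$ and $\int\alpha_2=a'I_2$. Then $I_1=g(jR_1)-g(jR_1e^{-t_0})+g(jQ_1e^{-t_0})$, and similarly for $I_2$. At all these arguments $xg'(x)=1-O(\eps)$, so
\begin{equation}\label{eq:I}
I_1=\log(jQ_1)-1+O(\eps),\qquad I_2-I_1=\delta+\log(Q_2/Q_1)+O(\delta\eps).
\end{equation}

Define $\nu(t)=0$ for $t<2$ and $\nu(t)=\min\{e^{t-t_0+1},e^{(t-t_0)/2},1\}$ for $t\ge2$. Put
\[
\omega^*(t)=q(1-\nu(t))\omega_1(t)+\nu(t-h)\omega_1(t-h),\qquad
N^*(y)=\alpha_2\Bigl(1-\frac y{R^*}\Bigr)_+^2\frac{z_2}{y+z_2},
\]
where $R^*=R_1$ on $[0,t_0+h]$ and $R^*=Q_1$ afterwards. Note that $N^*\ge N_2$. In this appendix, $\phi(y)=y/(y+z_2)$.

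\begin{lem}\label{lem:comp}
Assume~\eqref{eq:A}, $aI_1\ge a'I_2$, and $\omega_1\ge\alpha_2\ell_1/\alpha_1$ on $[0,t_0]$. Then, in the setting of Lemma~\ref{lem:key}(ii), $\avg_BD_1\ge\sum_iD^*(K_i,\beta_i)$, where
\[
D^*(K,\beta)=\int\bigl[N^*(\beta)+\omega^*(K-\beta)+(1-\nu)\omega_1G(\beta)+\Sigma(\beta)\bigr]dt.
\]
The functions $G$ and $\Sigma$ are nonnegative and satisfy
\begin{align}
G(y)&\ge(1-q)(K-y)-C\delta(\pi\phi(y)+y)&&\text{if }t\le t_0,\label{eq:G1}\\
G(y)&\ge c\delta K&&\text{if }t\le t_0,\ K\ge0.8R_1,\ \phi(y)\le0.6,\label{eq:G2}\\
\Sigma(y)&\ge ca'\delta\Lambda^{-2}\phi(y)(1-\phi(y))&&\text{if }1\le t\le t_1,\ y\le0.9Q_1.\label{eq:S}
\end{align}
\end{lem}
\begin{IEEEproof}
We keep part of the source deficit at the same time $t$, and move the rest to later times.

\emph{The coupling.} Let $\tilde\alpha\le\alpha_1$ be the constant multiple of $\alpha_1$ with the same integral as $\alpha_2$; we discard the remainder. By~\eqref{eq:I}, $\tilde\alpha$ has weight $a''=a'\exp(\delta/\Lambda+O(\delta/\Lambda^2))$. Hence $\tilde\alpha>\alpha_2$ on $[0,t_0]$, and there
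\[
F(t):=\int_0^t(\tilde\alpha-\alpha_2)=\frac{2a'ht}\Lambda\bigl(1+O(1/\Lambda)\bigr).
\]
Put $F=0$ for negative arguments. Let $w(t)=\min\{\alpha_2(t),F(t-h)/h\}$ for $t\le t_0$, and $w=\alpha_2$ afterwards. If $C_1$ is large, then $w(t)=\alpha_2(t)\le F(t-h)/h$ on $[t_0-3,t_0+h]$. Consequently
\begin{equation}\label{eq:w}
w(t)=(2+o(1))a'(t-h)_+/\Lambda\quad\text{on }[0,t_0+1].
\end{equation}
The part $v=\alpha_2-w$ stays in place. Match $\tilde\alpha-v$ to $w$ by the increasing rearrangement $t\mapsto t+\tau$. We claim that
\begin{equation}\label{eq:shift}
h\le\tau\le\delta-\delta/(3\Lambda).
\end{equation}
For $t\le t_0$, the shift is determined by $\int_t^{t+\tau}w=F(t)$. The lower bound holds because $w\le F(t)/h$ on $[t,t+h]$. Since $\int_t^{t+7h/4}(u-h)_+du\ge3ht/2$, \eqref{eq:w} gives $\tau\le7h/4$.

For $t>t_0$, equating tails gives $a''g(x)=a'g(xe^u)$, where $x=jQ_1e^{-t}$ and $u=\delta-\tau+\log(Q_2/Q_1)$. Both arguments of $g$ are at most $4e^{\Lambda/2-C_1}$. By~\eqref{eq:g},
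\[
(1-o(1))\frac\delta{2\Lambda}\le u\le h-\frac{\delta(C_1-O(1))}\Lambda.
\]
With~\eqref{eq:A}, this proves~\eqref{eq:shift} for large $C_1$.

\emph{The moving parts.} Since $\tau\ge h$, we can apply~\eqref{eq:eig} with $\lambda=1$ to each moving part of $N_1$. Its threshold is at least $R^*(t+\tau)$, and $z_1(t)\ge e^{\delta/(3\Lambda)}z_2(t+\tau)$. The derivative of $z/(y+z)$ in $\log z$ is $yz/(y+z)^2$. So the moving parts contribute at least $(w/\alpha_2)N^*+\Sigma$, where
\[
\Sigma(y)=c\delta\Lambda^{-1}w\,(1-y/R^*)_+^2\phi(y)(1-\phi(y)).
\]
As $w\ge ca'/\Lambda$ on $[1,t_1]$, \eqref{eq:S} follows. We also move the mass $\nu\omega_1$ by $h$, which gives the second term of $\omega^*$.

\emph{The stationary parts.} We have $\nu\le w/\alpha_2$. This is clear for $t<2$ and for $t\ge t_0-3$. In between, $e^{t-t_0+1}\le t/\Lambda\le w/\alpha_2$, by convexity and~\eqref{eq:w}. Hence the remaining mass $(1-\nu)\omega_1$ is at least $v\ell_1/\alpha_1$. We attach this much mass to the stationary part of $N_1$ and leave the rest alone. Then we apply~\eqref{eq:eig} with $\tau=0$ and $\lambda=q$, to
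\[
\psi(y)=\frac{(R_1-y)_+^2}{y+z_1}-y\qquad\text{and}\qquad\psi(y)=-y.
\]
Both functions are concave in $1/y$. Let $\bar y=(q/y+(1-q)/K)^{-1}\le y/q$ and
\[
G_0=K-\bar y-q(K-y),\qquad
G_1=G_0+\frac{(R_1-\bar y)_+^2}{\bar y+z_1}-\frac{q(R_1-y)_+^2}{y+qz_1}.
\]
With $G=\min\{G_0,G_1\}$, the stationary parts contribute at least
\[
(v/\alpha_2)N^*(y)+(1-\nu)\omega_1\bigl[q(K-y)+G\bigr].
\]
It remains to bound $G$. The function $G_0$ is nonnegative, nondecreasing in $K$, and at least $(1-q)(K-3y)$. If $y\ge R_1$, then $G_1=G_0$. If $\bar y\le R_1$, then $G_1$ is the last term of~\eqref{eq:id}, so it is nonnegative and at least $(1-q)(K-2(R_1+z_1)\phi(y))$. If $y<R_1<\bar y$, lowering $K$ until $\bar y=R_1$ shows that $G_1\ge0$, and $y>qR_1$ gives $G_1\ge(1-q)(K-4y)$. This proves~\eqref{eq:G1}. Under the conditions of~\eqref{eq:G2} we have $y\le1.5z_2=o(R_1)$, so the bound on $G_0$ and the formula~\eqref{eq:id} for $G_1$ give~\eqref{eq:G2}.
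\end{IEEEproof}

Next we estimate $\omega^*$ when $\omega_1=\kappa_1\ell_1$ on $[0,t_0]$ and $\omega_1=\kappa_2\ell_1$ afterwards, for constants $\kappa_1,\kappa_2$. On $[0,t_0+h]$, write $\ell_1$ for the density with threshold $R_1$. It satisfies $\ell_1(t-h)\ge e^{-h}\ell_1(t)$. Also $\nu(t-h)\ge e^{-h}\nu(t)$ for $t\ge2+h$, and $\nu(t-h)\ge e^{-h/2}\nu(t)$ for $t\ge t_0-1$. Therefore $\omega^*\ge q\kappa_1\ell_1$ on $[0,t_0+h]$, except on $[2,2+h]$, where the relative shortfall is $O(\eps)$. Fill this shortfall with a fraction $O(\delta\eps)$ of the mass on $[0,2]$. The resulting density $\omega'\preceq\omega^*$ satisfies
\begin{equation}\label{eq:M1}
\frac{\omega'}{\ell_2}\ge\kappa_1\frac a{a'}\Bigl(\frac{R_2}{R_1}\Bigr)^2(1-O(\delta\eps))\quad\text{on }[0,t_0+h],
\end{equation}
with an extra factor $1+c\delta$ on $[t_0-1,t_0+h]$. For $t>t_0+h$, direct integration gives
\begin{equation}\label{eq:M2}
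\frac{\int_{t_0+h}^t\omega'}{\int_{t_0+h}^t\ell_2}=\kappa_2\frac a{a'}\frac{Q_2}{Q_1}\cdot\frac{e^hQ_2+z_1(t-h)}{Q_1+z_1(t-h)}\,(1+O(\delta\eps)).
\end{equation}

Finally, call the source and target \emph{matched} if their thresholds are constant and they have the same tangent line $c_*+\mu y$ in~\eqref{eq:tan}. We then take $\pi=R_1$ and $\omega_i=\ell_i$. A pair $(a,R)$ at level $j$ has this tangent line exactly when $x=1+jR$ satisfies
\[
a=\mu x/j,\qquad x\log x-x+1=jc_*/\mu.
\]
Differentiating in $j$ gives $-d\log a/d\log j=(1-1/x)/\log x\in(0,1)$. Hence
\begin{equation}\label{eq:match}
\log\frac a{a'}=\delta\Bigl(\frac1\Lambda+O\Bigl(\frac\delta{\Lambda^2}+\eps^2\Bigr)\Bigr),\qquad
\frac{R_1}{R_2}=\frac a{a'}(1+O(\delta\eps^2)),
\end{equation}
and both $ja$ and $jR$ increase with the level. So Lemma~\ref{lem:comp} applies. Put
\[
\Phi_2(\beta)=c_*+\mu K-D_2(K,\beta)=\int\bigl[a'\phi(\beta)+N_2^+(\beta)\bigr]dt.
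\]

\begin{lem}\label{lem:match}
For a matched pair and every profile, $c_*+\mu K-D^*\le e^{C\delta\eps}\Phi_2(\beta)$. If $\beta(t_1)\le0.9R_2$, then $c_*+\mu K-D^*\le\Phi_2(\beta)$.
\end{lem}
\begin{IEEEproof}
The density $\omega''=\omega^*+(1-q)(1-\nu)\ell_1$ has total mass $\mu$. We first show that $\ell_2\preceq\omega''$. The mass of $\ell_1$ beyond $t$ is $\mu/(1+\mu(e^t-1)/(ja))$, and similarly for $\ell_2$. For $t\le2$ no mass has moved, and $ja\le(j+1)a'$ suffices. For $t>2$, mass has moved by at most $h$, and
\[
e^\delta\frac{e^{t-h}-1}{e^t-1}\ge1+\frac h2\ge\frac a{a'}.
\]
Since $\int_0^{t_0}\ell_1=O(a\eps/\pi)$, \eqref{eq:G1} now gives
\[
c_*+\mu K-D^*\le\Phi_2-\int\bigl[N^*-N_2+\Sigma\bigr]dt+Ca\delta\eps\Bigl(\sup_{t\le t_0}\phi(\beta(t))+\frac{\beta(t_0)}\pi\Bigr).
\]
If $\beta(t_1)>0.9R_2$, the last term is at most $Ca\delta\eps\beta(t_1)/\pi$. This is $O(\delta\eps)\Phi_2$, because $\Phi_2\ge\int\ell_2\beta\ge ca\beta(t_1)/\pi$.

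Suppose that $\beta(t_1)\le0.9R_2$. Write $\phi_t=\phi(\beta(t))$ and $J=\int_1^{t_1-1}\phi_t(1-\phi_t)\,dt$. Since $\beta$ is nondecreasing, $d\phi_t\ge-\phi_t(1-\phi_t)\,dt$, and $\phi_t\le e\phi_1$ for $t\le1$. So the last term is at most $Ca\delta\eps(J+\beta(t_1-1)/\pi)$. On the other hand, \eqref{eq:S} gives $\int\Sigma\ge ca\delta\Lambda^{-2}J$. By~\eqref{eq:match}, the integral of $N^*-N_2$ over $[t_1-1,t_1]$ is at least $ca\delta\Lambda^{-1}\beta(t_1-1)/\pi$. These terms dominate, because $\eps\Lambda^2\to0$.
\end{IEEEproof}

\section*{Appendix V: Proof of Theorem \ref{thm:main}}

\emph{Step 1: the critical levels.} Let $\mu/2>0$ be a supergradient of $T^*$ at $P$. Then $2T^*=c_*+\mu P$, where
\[
c_*=\max_{j\le m}\max_{y\ge0}\bigl[a_j\log(1+jy)-\mu y\bigr],
\]
and $P$ lies in the convex hull of the maximizing values of $y$. Divide all weights by $\mu$, so that $\mu=1$. Let $(a_j^*,P_j^*)$, $j\ge1$, be the pairs with tangent line $c_*+y$. Then $a_j\le a_j^*$ for all $j$. Equality holds for some $j_0\le m$ with $P^*_{j_0}\ge P$. Since $a_j^*$ is strictly decreasing, $\theta_{j_0}>0$, and so $j_0\ge mp$ by Lemma~\ref{lem:bin}. Put
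\[
L=\log(j_0P_{j_0}^*),\qquad\eps=e^{-L/2},\qquad\gamma=\gamma_{j_0}.
\]
By hypothesis, $P^*_{j_0}\log(2j_0)\ge C_0/2$. Hence, uniformly as $C_0\to\infty$,
\begin{equation}\label{eq:asym}
L\to\infty,\qquad\eps=o(\gamma),\qquad1/j_0=O(\gamma).
\end{equation}
Every use of Appendix IV below has $\Lambda\ge L-O(1)$, so its error parameter is $O(\eps)$.

By~\eqref{eq:match}, $\theta_{j_0}\ge1/L-o(\gamma)$, and $\theta_{j_0-1}\le1/L+o(\gamma)$ if $j_0\ge2$. Set $k=j_0-1$ if $j_0\ge2$ and $\theta_{j_0}\ge1/L+\gamma/5$. Otherwise set $k=j_0$. In both cases, Lemma~\ref{lem:bin} and~\eqref{eq:gap} give
\begin{equation}\label{eq:margin}
\theta_j<0\ \text{ or }\ \theta_j\le\frac1L-\frac\gamma5\quad(j<k),\qquad
\theta_j\ge\frac1L+\frac\gamma5\quad(j>k).
\end{equation}
Also by~\eqref{eq:gap},
\begin{equation}\label{eq:few}
\sum_{j:\,0\le\theta_j\le2/L}\delta_j=O(1).
\end{equation}
Take $b_k=a_k^*$, and $b_j=a_ja_{k+1}^*/a_{k+1}$ for $j>k$. The weights below $k$ are chosen in Step 2.

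We construct functionals $\Phi_j$ such that $V\le\Phi_j$ for all configurations at level $j$, and $\Phi_j\le c_*+K$ for $j\ge k$. Since $k\le m$, this gives $V([m]|*)\le n(c_*+P)$, and Proposition~\ref{prop:fano} completes the proof.

The induction works as follows. Suppose that $\avg_B\Phi_j\le\sum_i\Psi(K_i,\beta_i)$ in the setting of Lemma~\ref{lem:key}(ii). By~\eqref{eq:V}, Lemma~\ref{lem:key}(i) and Weyl's theorem, it suffices to prove
\begin{equation}\label{eq:step}
b_{j+1}\bigl[f(\beta)-f(\beta')\bigr]+\Psi(K',\beta')\le\Phi_{j+1}(K,\beta)
\end{equation}
for all profiles with $K'\le K$ and $\beta'\le\beta$, where $f$ is taken at level $j+1$. This is immediate if $\Psi\le\Phi_{j+1}$ and $\Phi_{j+1}-b_{j+1}f$ is nondecreasing.

\emph{Step 2: levels up to $k$.} Let $k_0$ be the least $j<k$ with $\theta_j\ge0$, or $k_0=k$ if there is none. Put $P_k=P_k^*$. For $j=k-1,\dots,k_0$, let $(b_j,P_j)$ be matched with $(e^{-C\delta_j\eps}b_{j+1},P_{j+1})$, where $C$ is large enough for Lemma~\ref{lem:match}. By~\eqref{eq:few}, $k_0\ge ck$ and $L-O(1)\le\log(jP_j)\le L$. Thus~\eqref{eq:match} and~\eqref{eq:margin} give
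\[
\log(b_j/b_{j+1})\ge\delta_j(1/L-o(\gamma))\ge\theta_j\delta_j,
\]
so $b_j\ge a_j$. For $j<k_0$, take $b_j=b_{k_0}\ge a_j$.

For $k_0\le j\le k$, let $\Phi_j=b_jf+\int N^+(\beta)\,dt$, with weight $b_j$ and threshold $P_j$. At level $k_0$, data processing in~\eqref{eq:V} gives $V\le b_{k_0}f\le\Phi_{k_0}$. Lemmas~\ref{lem:comp} and~\ref{lem:match} give~\eqref{eq:step} for $k_0\le j<k$, because $N^+$ is nondecreasing. At level $k$ we have $\Phi_k=c_*+K-D$, with mass density $\ell$.

\emph{Step 3: level $k+1$.} The source $(a,R_1)=(a_k^*,P_k^*)$ and the target $(a',R_2)=(a_{k+1}^*,P_{k+1}^*)$ are matched. Here $\Psi=c_*+K-D^*$, and $\vartheta:=1-R_2/R_1=(1+o(1))\delta/L$. For a large constant $C$, put
\[
\eta_1=1-(a'/a)e^{-C\delta\eps}=(1+o(1))\vartheta,\qquad\eta_2=C\delta\eps.
\]
Let $\eta(t)$ equal $\eta_1$ on $[0,t_0-1]$, $\eta_2$ on $[t_1,t_1+1]$, and zero elsewhere. Then $(1-\eta)\ell_2\preceq\omega^*$. On $[0,t_0+h]$ this follows from~\eqref{eq:M1} and~\eqref{eq:match}. The ratio in~\eqref{eq:M2} is at least $1$ for $t\le t_1+1$. Afterwards it is at least $1-O(\delta\eps)$, and $\eta_2$ covers this loss because $\int_{t_1}^{t_1+1}\ell_2\ge c$. Define
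\[
\Phi_{k+1}=c_*+K-\int\bigl[N_2(\beta)+(1-\eta)\ell_2(K-\beta)\bigr]dt.
\]
Write $\Phi^\circ=a'f+\int N_2^+(\beta)\,dt$ for the functional called $\Phi_2$ in Lemma~\ref{lem:match}. Then~\eqref{eq:step} reads
\[
\Psi(K',\beta')\le\Phi^\circ(\beta')+\int\bigl[N_2^+(\beta)-N_2^+(\beta')+\eta\ell_2(K-\beta)\bigr]dt.
\]
If $\beta'(t_1)\le0.9R_2$, this follows from Lemma~\ref{lem:match}. Otherwise $K'>0.9R_2$. By the definition of $D^*$, it then suffices to show, for each $t$, that
\begin{equation}\label{eq:point}
\eta\ell_2(K'-\beta')\le\Delta(\beta',\beta)+(1-\nu)\ell_1G(\beta')+\eta\ell_2(K-\beta).
\end{equation}
Here $G$ is evaluated with $K'$, and $\Delta(y',y)=(N^*-N_2)(y')+N_2^+(y)-N_2^+(y')\ge0$. We claim that, for $y\ge y'$,
\begin{equation}\label{eq:Delta}
\Delta(y',y)\ge(2-o(1))\,\vartheta\,\ell_2\,\phi(\min\{y',R_2\})\,(y-y').
\end{equation}
On $[R_2,R_1]$, the derivative of $N_2^+$ is $(2+o(1))\ell_2(y-R_2)/(R_2+z_2)$. Since $N_2^+$ is convex and $R_1-R_2\ge\vartheta R_2$, we may assume $y\le R_1$. If $y'\ge R_2$, then $\Delta$ is at least $(1-o(1))\ell_2/(R_2+z_2)$ times
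\[
(R_1-y')^2+(y-R_2)^2-(y'-R_2)^2=(R_1-y)^2+2(R_1-R_2)(y-y'),
\]
which gives~\eqref{eq:Delta}. For $y'\le R_2$, the identity
\[
(N^*-N_2)(y')=\ell_2\phi(y')\bigl[(2-\vartheta)\vartheta(R_2-y')+\vartheta^2R_2\bigr]
\]
reduces the claim to the case $y'=R_2$.

We can now check~\eqref{eq:point} where $\eta\ne0$. If $t\le t_0-1$ and $\phi(\beta')\le0.6$, then $1-\nu\ge\frac13$ and $\ell_1\ge c\ell_2$, so~\eqref{eq:G2} suffices because $\eta_1=o(\delta)$. In the other cases, \eqref{eq:Delta} gives $\Delta\ge\eta\ell_2(\beta-\beta')$, which suffices because $K'\le K$. Indeed, for $t\le t_0-1$ we have $(1.2-o(1))\vartheta\ge\eta_1$. On $[t_1,t_1+1]$ we have $\phi(\min\{\beta',R_2\})\ge c$ and $\eta_2=o(\vartheta)$.

\emph{Step 4: levels above $k+1$.} Keep the reference power $\pi=P_k^*$, so that $t_0$ advances by $h$ from each level to the next. At level $j\ge k+1$, use the threshold $R=P_{k+1}^*$ up to that level's $t_0$, and a threshold $q_j$ afterwards. Set $q_{k+1}=R$ and, for a sufficiently large constant $C'$,
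\[
q_{j+1}=\begin{cases}q_j\exp(-\theta_j\delta_j+C'\delta_j\eps)&\text{if }\theta_j<2/L,\\ q_j&\text{otherwise.}\end{cases}
\]
By~\eqref{eq:few}, $q_j=(1-o(1))R$, and the first case occurs only when $\Lambda=L+O(1)$. Hence~\eqref{eq:A} holds. Moreover $jq_j$ is increasing, so $\log(jq_j)\ge L$. For $j\ge k+2$, define $\Phi_j=c_*+K-D$, with weight $b_j$, these thresholds, and mass density $\ell$.

Consider the step from $j$ to $j+1$, in which $a/a'=e^{\theta_j\delta_j}$. If $j=k+1$, we first enlarge $\Phi_{k+1}$ by lowering its mass density to $\kappa_1\ell_1$ on $[0,t_0]$ and $\kappa_2\ell_1$ afterwards, with $\kappa_i=1-\eta_i$. If $j>k+1$, let $\kappa_1=\kappa_2=1$. We check three conditions.

First, $aI_1\ge a'I_2$. If $\theta_j<2/L$, then~\eqref{eq:I}, \eqref{eq:asym} and~\eqref{eq:margin} give
\[
\theta_jI_1\ge1-\theta_j+\gamma L/5-O(\eps)\ge(I_2-I_1)/\delta_j.
\]
If $\theta_j\ge2/L$, then $\theta_jI_1\ge2-o(1)\ge(I_2-I_1)/\delta_j$. In both cases $I_2/I_1\le1+\theta_j\delta_j\le a/a'$.

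Second, $\log(\kappa_1a/a')\ge\gamma\delta_j/6$. For $j>k+1$ this is~\eqref{eq:margin}. For $j=k+1$, use in addition
\[
-\log\kappa_1=\delta_k(1/L+o(\gamma))=\delta_{k+1}(1/L+o(\gamma)),
\]
which holds because $\delta_k/\delta_{k+1}=1+O(1/k)$. Since $\eps=o(\gamma)$, \eqref{eq:ratio} gives the remaining hypothesis of Lemma~\ref{lem:comp}, and~\eqref{eq:M1} gives $\omega'\ge\ell_2$ on $[0,t_0+h]$.

Third, the ratio in~\eqref{eq:M2} is at least one. Indeed, $e^hq_{j+1}\ge q_j$ and $\kappa_2=1-O(\delta_j\eps)$, while $(a/a')q_{j+1}/q_j\ge e^{C'\delta_j\eps}$ in both cases of the definition of $q_{j+1}$.

It follows that $\ell_2\preceq\omega^*$. Hence $D^*\ge D_2$, that is, $\Psi\le\Phi_{j+1}$. By induction, $\int\ell_2\le\int\omega^*\le\int\omega_1\le1$. So~\eqref{eq:tan} shows that
\[
\Phi_{j+1}-b_{j+1}f=c_*-\int\alpha_2\,dt+\Bigl(1-\int\ell_2\,dt\Bigr)K+\int N_2^+(\beta)\,dt
\]
is nondecreasing in $K$ and $\beta$. This proves~\eqref{eq:step} and the theorem.

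\end{document}
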